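\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\FICA}{\mathcal{F}_d^{\mathrm{ICA}}}
\newcommand{\PICA}{\mathcal{P}_d^{\mathrm{ICA}}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dH}{d_{\mathrm{H}}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newenvironment{prooftitle}[1]
{\par\medskip\noindent\textsc{Proof #1}\par\nopagebreak\noindent\ignorespaces}
{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of consistency for log-concave\\ independent component analysis}
\author{Claude}
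\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Independent Component Analysis (ICA), a non-singular matrix $W$ is to be recovered from copies of a random vector $X$ for which $WX$ has independent components. Samworth and Yuan proved that maximising the likelihood over $W$ and over log-concave marginal densities is consistent for $W$, even when the true marginals are not log-concave. We give a short, self-contained proof of the projection and continuity theorems behind this result, under the original hypotheses. Once each marginal density is rescaled to have height one, the necessary estimates follow from two univariate inequalities, and the rows of the unmixing matrix can be read off as eigenvectors of a single matrix. The same argument strengthens continuity to a H\"older bound with exponent $1/4$.
\end{abstract}

\section{Introduction}

Independent Component Analysis (ICA) is a standard tool for separating linearly mixed signals; \citet{HKO2001} describe many of its uses. The model states that a random vector $X \in \R^d$ satisfies
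\[
WX \sim P_1 \otimes \cdots \otimes P_d
\]
for an unknown non-singular unmixing matrix $W = (w_1,\ldots,w_d)\T$ and unknown univariate distributions $P_1,\ldots,P_d$. Given independent copies $\mathbf{x}_1,\ldots,\mathbf{x}_n$ of $X$, \citet{SY2012} proposed to maximise
\begin{equation}
\label{Eq:LogLike}
\log|\det W| + \frac{1}{n}\sum_{i=1}^n\sum_{j=1}^d \log f_j(w_j\T \mathbf{x}_i)
\end{equation}
over $W$ and log-concave densities $f_1,\ldots,f_d$. They viewed the maximiser as a projection of the empirical distribution. Their main result is that this projection is continuous in Mallows distance at each ICA distribution and that, in the identifiable case, the fitted unmixing matrix converges to the true one, up to permutation and scaling. Only a first moment is assumed, and the $P_j$ need not have densities.

The original proof draws on a good deal of theory. It adapts the multivariate compactness and continuity arguments of \citet{DSS2011}, and uses two theorems of \citet{CS2013}, on the projections of product measures and on their covariances. It then passes from densities to parameters through the marginalisation theorem of \citet{Prekopa1973}, a convergence theorem of \citet{CuleSamworth2010} and the identifiability theorem of \citet{Comon1994} and \citet{EK2004}. Later, \citet{BS2021} proved a H\"older bound for the projection onto \emph{all} log-concave densities, using a reverse moment inequality and estimates of \citet{LV2007} for isotropic densities. \citet{KCR2024} obtained rates for a different, two-stage estimator in an orthogonal ICA model. For a survey of log-concave projections, see \citet{Samworth2018}.

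In this paper, we prove the theorem of Samworth and Yuan without appealing to any of these results; even the existence of the univariate log-concave projection is derived along the way. Beyond basic convexity and integration, we need only Hadamard's inequality, Helly's selection theorem, the implicit function theorem and the uniqueness theorems for characteristic and moment generating functions.

There are two main simplifications. The first is to use the scaling freedom in the model to give every marginal density height one, so that all information about scale is carried by the matrix. The marginals then share the envelope $e^{1-|s|}$, and their logarithms can be made $\lambda$-Lipschitz at a cost of at most $2/\lambda$. This removes the multivariate convex geometry. The second is to recover the unmixing matrix of a fitted density from the Hessian of its cumulant generating function at two points. This function is finite near the origin even when the data have infinite variance, and one eigenvector perturbation gives both convergence and identifiability.

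Several of the ingredients are due to others. Lipschitz majorants and the first-order condition for the projection come from \citet{DSS2011}. The plan of combining them to obtain the exponent $1/4$ is that of \citet{BS2021}, whose argument is the closest to ours. Hessians of cumulant generating functions were used for source separation by \citet{Yeredor2000} and \citet{GVX2014}, and to prove identifiability by \citet{Theis2004}.

Section~\ref{Sec:Notation} introduces the normalisation and shows that projections exist. Section~\ref{Sec:Model} identifies the projection of an ICA distribution, and Section~\ref{Sec:Cont} contains the main theorem. Consistency is deduced in Section~\ref{Sec:Est}, and all proofs are given in Section~\ref{Sec:Proofs}. Results of \citet{SY2012} are numbered as in the arXiv version of that paper.

\section{Log-concave ICA projections}

\subsection{Notation and normalisation}
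\label{Sec:Notation}

Write $\Pcal_k$ for the distributions on $\R^k$ that have a finite mean and are not concentrated on a hyperplane, $\Fcal_k$ for the upper semi-continuous, log-concave densities on $\R^k$, and $\Wcal$ for the non-singular $d \times d$ matrices. The $j$th row of a matrix $V$ is $v_j\T$. We use $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_1$ for the $L^1$ norm of a function.

Let $W \in \Wcal$, $P_j \in \Pcal_1$ and $f_j \in \Fcal_1$. We say that $(W,P_1,\ldots,P_d)$ \emph{represents} $P$ if $WX \sim P_1 \otimes \cdots \otimes P_d$ when $X \sim P$, and that $(W,f_1,\ldots,f_d)$ represents $f$ if
\[
f(x) = |\det W|\prod_{j=1}^d f_j(w_j\T x).
\]
The distributions and densities with such representations form the classes $\PICA \subseteq \Pcal_d$ and $\FICA \subseteq \Fcal_d$. As in \citet{SY2012}, a distribution in $\PICA$ is \emph{identifiable} if its unmixing matrix is unique up to permutation and scaling of the rows, and a density in $\FICA$ is called identifiable if its representations have at most one Gaussian factor. If two of the $P_j$ are Gaussian, we can scale them to have equal variances and rotate the pair through $\pi/4$ without losing independence. Thus an identifiable $P$ satisfies
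\begin{equation}
\label{Eq:OneGaussian}
\text{at most one of $P_1,\ldots,P_d$ is Gaussian.}
\end{equation}

For $Q \in \Pcal_d$ and $g \in \Fcal_d$, put
\[
\ell(g,Q) = \int \log g \, dQ \in [-\infty,\infty), \qquad L^{**}(Q) = \sup_{g \in \FICA} \ell(g,Q).
\]
The \emph{log-concave projection} $\psi^*(Q)$ and the \emph{log-concave ICA projection} $\psi^{**}(Q)$ are the sets of maximisers of $\ell(\cdot,Q)$ over $\Fcal_d$ and $\FICA$ respectively. They agree when $d=1$. A set with one element is identified with that element.

The Mallows distance $d_1(P,Q)$ is the infimum of $\mathbb{E}\|X-Y\|$ over all couplings of $X \sim P$ and $Y \sim Q$. Hence $|\int h \, dP - \int h \, dQ| \leq \lambda d_1(P,Q)$ when $h$ is $\lambda$-Lipschitz. For densities $f$ and $g$, we write $\dH^2(f,g) = \int(f^{1/2}-g^{1/2})^2$ and $\KL(f,g) = \int f\log(f/g)$, and recall that
\[
\tfrac{1}{4}\|f-g\|_1^2 \leq \dH^2(f,g) \leq \KL(f,g).
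\]

Now let $\Gcal = \{g \in \Fcal_1 : g(0) = \max g = 1\}$. If $f \in \Fcal_1$ attains its maximum $M$ at $a$, then $s \mapsto f(a+s/M)/M$ belongs to $\Gcal$. Every $g \in \FICA$ therefore has a \emph{standard form}
\begin{equation}
\label{Eq:Standard}
g(x) = |\det V|\prod_{j=1}^d g_j(v_j\T x - m_j), \qquad V \in \Wcal, \quad m_j \in \R, \quad g_j \in \Gcal.
\end{equation}
The benefit is that the following bounds do not depend on the member of $\Gcal$. The first is a form of a well-known envelope \citep[cf.][]{DR2009}.

\begin{lemma}
\label{Lem:OneDim}
Let $g \in \Gcal$.
\begin{enumerate}
\item[(i)] We have $g(s) \leq e^{1-|s|}$ for all $s \in \R$.
\item[(ii)] For each $\lambda > 0$, there is a positive $g^\lambda \in \Fcal_1$ such that $\log g^\lambda$ is $\lambda$-Lipschitz and $\log g^\lambda \geq \log g - 2/\lambda$.
\end{enumerate}
\end{lemma}

Part~(i) confines the matrix of any near-maximiser to a compact subset of $\Wcal$.

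\begin{prop}
\label{Prop:Bounds}
Let $P \in \Pcal_d$.
\begin{enumerate}
\item[(i)] There exist $c_0,C_0 > 0$ with the following property. If $d_1(P,Q) \leq c_0$, then $Q \in \Pcal_d$ and $L^{**}(Q)$ is finite, and every $g$ of the form~\eqref{Eq:Standard} with $\ell(g,Q) \geq L^{**}(Q)-1$ satisfies
\begin{equation}
\label{Eq:Bounds}
\sum_{j=1}^d(\|v_j\|+|m_j|) \leq C_0, \qquad \|V^{-1}\| \leq C_0, \qquad g(x) \leq C_0e^{-\|x\|/C_0} \text{ for all $x$}.
\end{equation}
\item[(ii)] Every sequence $(g^n)$ in $\FICA$ with $\ell(g^n,P) \rightarrow L^{**}(P)$ has a subsequence that converges in $L^1$ to an element of $\psi^{**}(P)$. In particular, $\psi^{**}(P)$ is non-empty.
\end{enumerate}
\end{prop}

\subsection{Projections of ICA distributions}
\label{Sec:Model}

We need three consequences of the first-order condition for a univariate maximiser. The first two are contained in \citet[][Remark~2.3]{DSS2011}. The third was obtained by \citet{SY2012} from the covariance theorem of \citet{CS2013}; here it follows on perturbing a Gaussian log-density by sines and cosines.

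\begin{lemma}
\label{Lem:FirstOrder}
Let $P \in \Pcal_1$ and $f \in \psi^*(P)$.
\begin{enumerate}
\item[(i)] If $h:\R \rightarrow [-\infty,\infty)$ is concave, upper semi-continuous and bounded above, then $\int h \, dP \leq \int hf$.
\item[(ii)] We have $\int f\log f = \ell(f,P)$.
\item[(iii)] The density $f$ is Gaussian if and only if $P$ is Gaussian.
\end{enumerate}
\end{lemma}

Applying part~(i) in one coordinate at a time yields Theorem~2 of \citet{SY2012}, together with an inequality that controls near-maximisers.

\begin{thm}
\label{Thm:Proj}
Let $(W,P_1,\ldots,P_d)$ represent $P \in \PICA$. Then each $\psi^*(P_j)$ is a single density $f_j^*$, and both $\psi^*(P)$ and $\psi^{**}(P)$ consist of the single density $f^{**}$ represented by $(W,f_1^*,\ldots,f_d^*)$. Moreover,
\begin{equation}
\label{Eq:Growth}
\KL(f^{**},g) \leq \ell(f^{**},P) - \ell(g,P) \qquad \text{for all $g \in \Fcal_d$}.
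\end{equation}
Every element of $\FICA$ is the projection of some $P \in \PICA$.
\end{thm}

\subsection{Continuity of the projection}
\label{Sec:Cont}

A maximiser for $Q$ can have log-likelihood $-\infty$ under a nearby $P$. Lemma~\ref{Lem:OneDim}(ii) allows us to replace it with a similar density that is nearly optimal for $P$.

\begin{prop}
\label{Prop:Transfer}
For each $P \in \Pcal_d$, there exists $C_1 > 0$ with the following property. If $\delta = d_1(P,Q) \leq c_0$, then $|L^{**}(Q)-L^{**}(P)| \leq C_1\delta^{1/2}$, and for every $g \in \psi^{**}(Q)$ there exists $\tilde{g} \in \FICA$ with
\begin{equation}
\label{Eq:Transfer}
\KL(g,\tilde{g}) \leq C_1\delta^{1/2} \qquad \text{and} \qquad L^{**}(P) - \ell(\tilde{g},P) \leq C_1\delta^{1/2}.
\end{equation}
Consequently, $\sup_{g \in \psi^{**}(P^n)}\inf_{f \in \psi^{**}(P)}\|g-f\|_1 \rightarrow 0$ whenever $d_1(P^n,P) \rightarrow 0$.
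\end{prop}

This contains Proposition~4 of \citet{SY2012}. We can now state the main theorem.

\begin{thm}
\label{Thm:Main}
Let $(W,P_1,\ldots,P_d)$ represent $P \in \PICA$, and write $f^{**} = \psi^{**}(P)$ and $f_j^* = \psi^*(P_j)$. There exist $c,C > 0$, depending only on $P$ and $W$, such that the following statements hold whenever $\delta = d_1(P,Q) \leq c$ and $g \in \psi^{**}(Q)$.
\begin{enumerate}
\item[(i)] We have $\|g-f^{**}\|_1 \leq 2\dH(g,f^{**}) \leq C\delta^{1/4}$.
\item[(ii)] Assume~\eqref{Eq:OneGaussian}, which holds if $P$ is identifiable. Then for every representation $(V,g_1,\ldots,g_d)$ of $g$, there are a permutation $\pi$ of $\{1,\ldots,d\}$ and non-zero $\epsilon_1,\ldots,\epsilon_d \in \R$ such that, for $j=1,\ldots,d$,
\[
\|\epsilon_j^{-1}v_{\pi(j)} - w_j\| + \int_{-\infty}^\infty \bigl||\epsilon_j|g_{\pi(j)}(\epsilon_j s) - f_j^*(s)\bigr| \, ds \leq C\delta^{1/4}.
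\]
Moreover, $g$ is identifiable, and $V$ is unique up to permutation and scaling of its rows.
\end{enumerate}
\end{thm}

The bounds are uniform over $g \in \psi^{**}(Q)$ and over its representations. Taking $Q = P^n$ with $d_1(P^n,P) \rightarrow 0$ therefore gives every assertion of Theorem~5 of \citet{SY2012}. Taking $Q = P$ gives their Theorem~3:

\begin{corollary}
\label{Cor:Ident}
For $P \in \PICA$, identifiability of $P$ and identifiability of $\psi^{**}(P)$ are both equivalent to~\eqref{Eq:OneGaussian}.
\end{corollary}

\section{Consistency of the maximum likelihood estimator}
\label{Sec:Est}

Let $\hat{P}^n$ be the empirical distribution of independent observations $\mathbf{x}_1,\ldots,\mathbf{x}_n$ from $P \in \Pcal_d$. The maximisers of~\eqref{Eq:LogLike} are exactly the representations of the elements of $\psi^{**}(\hat{P}^n)$. With probability one, $\hat{P}^n$ converges weakly to $P$ \citep[][Theorem~11.4.1]{Dudley2002} and $\int\|x\| \, d\hat{P}^n \rightarrow \int\|x\| \, dP$. These two properties together are equivalent to $d_1(\hat{P}^n,P) \rightarrow 0$ \citep[][Theorem~7.12]{Villani2003}. Corollary~7 of \citet{SY2012} is thus immediate from Proposition~\ref{Prop:Bounds} and Theorem~\ref{Thm:Main}, in the following form.

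\begin{corollary}
Let $P \in \PICA$ be identifiable and represented by $(W,P_1,\ldots,P_d)$. With probability one, for all large $n$, a maximiser of~\eqref{Eq:LogLike} exists, and every maximiser $(\hat{W},\hat{f}_1,\ldots,\hat{f}_d)$ can be permuted and rescaled so that
\[
\max_{1 \leq j \leq d}\bigl\{\|\hat{w}_j - w_j\| + \|\hat{f}_j - \psi^*(P_j)\|_1\bigr\} \leq C d_1(\hat{P}^n,P)^{1/4} \rightarrow 0.
\]
\end{corollary}

\section{Proofs}
\label{Sec:Proofs}

We first recall some elementary properties of a density $g \in \Fcal_k$. It is bounded, as one sees by integrating $g((x+y)/2) \geq \{g(x)g(y)\}^{1/2}$ over $y$. It is determined by its values almost everywhere, because $g(x) = \lim_{n} g(x+(z-x)/n)$ whenever $g(z) > 0$, and for almost every $z$ these points avoid a given null set. When $k=1$, it is unimodal and vanishes at infinity, so it attains its maximum.

\begin{prooftitle}{of Lemma~\ref{Lem:OneDim}}
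(i) Suppose that $g(s) = e^{-a} > 0$. Log-concavity gives $g(us) \geq e^{-au}$ for $u \in [0,1]$. Using $e^a \geq 1+a$, we obtain
\[
1 \geq |s|\int_0^1 e^{-au} \, du \geq \frac{|s|}{1+a},
\]
so $-a \leq 1-|s|$.

(ii) Let $G(s) = \max_{r \in \R} g(r)e^{-\lambda|s-r|}$, where the maximum is attained by upper semi-continuity. Then $G$ is positive and $g \leq G \leq 1$. The function $\log G$ is $\lambda$-Lipschitz, being a supremum of such functions, and concave, being a partial maximum of a jointly concave function. In particular, $G$ is unimodal, so $\int|G'| \leq 2$.

If $G(s) > g(s)$, then the maximum is attained at some $r \neq s$, and $u \mapsto g(r)e^{-\lambda|u-r|}$ touches $G$ from below at $u=s$. Hence $|G'(s)| = \lambda G(s)$, provided that $G'(s)$ exists. It follows that $G \leq g + |G'|/\lambda$ almost everywhere, so $\int G \leq 1+2/\lambda \leq e^{2/\lambda}$. Take $g^\lambda = G/\int G$.
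\end{prooftitle}

\begin{prooftitle}{of Proposition~\ref{Prop:Bounds}}
(i) Since $P \in \Pcal_d$, the map $(v,m) \mapsto \int|v\T x-m| \, dP(x)$ is a norm on $\R^{d+1}$, so it is at least $2c_0(\|v\|+|m|)$ for some $c_0 > 0$. If $d_1(P,Q) \leq c_0$, then $Q$ has a finite mean and
\[
\int|v\T x-m| \, dQ(x) \geq c_0(\|v\|+|m|),
\]
so $Q \in \Pcal_d$. For $g$ of the form~\eqref{Eq:Standard}, put $R = \sum_j(\|v_j\|+|m_j|)$. Lemma~\ref{Lem:OneDim}(i) and Hadamard's inequality $|\det V| \leq \prod_j\|v_j\|$ give
\begin{equation}
\label{Eq:Coercive}
\ell(g,Q) \leq \log|\det V| + d - c_0R \leq d\log R + d - c_0R.
\end{equation}
Thus $L^{**}(Q) < \infty$. The density $g^0(x) = 2^{-d}\prod_j e^{-|x_j|}$ shows that $L^{**}(Q) \geq \ell(g^0,P) - c_0d^{1/2} > -\infty$. If $\ell(g,Q) \geq L^{**}(Q)-1$, then~\eqref{Eq:Coercive} therefore bounds $R$ from above and $|\det V|$ away from zero, uniformly in $g$ and $Q$. Cramer's rule now bounds $\|V^{-1}\|$. Finally, Lemma~\ref{Lem:OneDim}(i) gives $g(x) \leq R^d\exp(d+R-\|x\|/\|V^{-1}\|)$.

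(ii) Write $g^n$ in standard form with parameters $(V^n,m_j^n,g_j^n)$. Each $g_j^n$ takes values in $[0,1]$ and is monotone on either side of zero. By~(i) and Helly's selection theorem, we may pass to a subsequence along which $V^n \rightarrow V \in \Wcal$, $m_j^n \rightarrow m_j$ and $g_j^n \rightarrow \gamma_j$ pointwise. The limit $\gamma_j$ is log-concave, has maximum $\gamma_j(0) = 1$, and integrates to one by Lemma~\ref{Lem:OneDim}(i) and dominated convergence. Its upper semi-continuous version $g_j(s) = \lim_{u \uparrow 1}\gamma_j(us)$ therefore lies in $\Gcal$. Define $g \in \FICA$ by~\eqref{Eq:Standard}.

If $s_n \rightarrow s$ and $u \in (0,1)$, then $g_j^n(s_n) \leq g_j^n(us)$ for large $n$, so $\limsup_n g_j^n(s_n) \leq g_j(s)$. Hence $\limsup_n g^n(x) \leq g(x)$ for \emph{every} $x \in \R^d$. In view of the envelope in~\eqref{Eq:Bounds}, Fatou's lemma gives $\ell(g,P) \geq L^{**}(P)$, and dominated convergence gives $\|g^n-g\|_1 = 2\int(g^n-g)_+ \rightarrow 0$.
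\end{prooftitle}

\begin{prooftitle}{of Lemma~\ref{Lem:FirstOrder}}
By Proposition~\ref{Prop:Bounds}, $\ell(f,P)$ is finite, so $D = \{f > 0\}$ has $P(D) = 1$. Call $h:D \rightarrow [-\infty,\infty)$ \emph{admissible} if it is $P$-integrable and if, for all small $t > 0$, the function $fe^{th}$, extended by zero, is a positive multiple of a member of $\Fcal_1$. Comparing $f$ with that member, we find that
\begin{equation}
\label{Eq:FirstOrder}
\int h \, dP \leq \frac{1}{t}\log\int_D fe^{th} \leq \int_D f \, \frac{e^{th}-1}{t} \searrow \int_D hf
\end{equation}
as $t \searrow 0$, by monotone convergence.

(i) We may assume that $\int h \, dP > -\infty$. Then $fe^{th}$ is log-concave, upper semi-continuous and integrable. It is positive on an interval of full $P$-measure, which cannot be a single point. So $h$ is admissible.

(ii) Both $\log f$ and $-\log f$ are admissible, since $f^{1 \pm t}$ is integrable for $t \in (0,1)$ by Lemma~\ref{Lem:OneDim}(i).

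(iii) If $f$ is Gaussian, then $(\log f)''$ is a negative constant, so $\pm\cos(us)$ and $\pm\sin(us)$ are admissible functions of $s$ for each $u \in \R$. By~\eqref{Eq:FirstOrder}, $P$ and $f$ have the same characteristic function. Conversely, if $P$ has a Gaussian density $p$, then $\KL(p,f) = \ell(p,P)-\ell(f,P) \leq 0$, so $f = p$.
\end{prooftitle}

\begin{prooftitle}{of Theorem~\ref{Thm:Proj}}
Using Proposition~\ref{Prop:Bounds} in dimension one, choose any $f_j^* \in \psi^*(P_j)$, and let $f^{**}$ be represented by $(W,f_1^*,\ldots,f_d^*)$. For $g \in \Fcal_d$, the function $h(s) = \log g(W^{-1}s)$ is concave, upper semi-continuous and bounded above. By Fubini's theorem and Lemma~\ref{Lem:FirstOrder}(i), applied in each coordinate in turn,
\[
\ell(g,P) = \int h \, d(P_1 \otimes \cdots \otimes P_d) \leq \int h(s)\prod_{j=1}^d f_j^*(s_j) \, ds = \int f^{**}\log g.
\]
On the other hand, Lemma~\ref{Lem:FirstOrder}(ii) gives
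\[
\ell(f^{**},P) = \log|\det W| + \sum_{j=1}^d\int f_j^*\log f_j^* = \int f^{**}\log f^{**} \in \R.
\]
Subtracting proves~\eqref{Eq:Growth}. Hence $f^{**}$ is the unique maximiser over $\Fcal_d$, and also over the subclass $\FICA$ to which it belongs. The case $d=1$ shows that each $f_j^*$ is unique. Lastly, if $P$ has density $f \in \FICA$, then $P \in \PICA$ and $\ell(f,P)-\ell(g,P) = \KL(f,g) \geq 0$ for all $g \in \Fcal_d$, so $\psi^{**}(P) = f$.
\end{prooftitle}

\begin{prooftitle}{of Proposition~\ref{Prop:Transfer}}
We may assume that $\delta > 0$. Put $g \in \psi^{**}(Q)$ in standard form, and obtain $\tilde{g}$ by replacing each $g_j$ with $g_j^\lambda$, where $\lambda = \delta^{-1/2}$. By Lemma~\ref{Lem:OneDim}(ii), $\log\tilde{g} \geq \log g - 2d\delta^{1/2}$, so $\KL(g,\tilde{g}) \leq 2d\delta^{1/2}$. By~\eqref{Eq:Bounds}, $\log\tilde{g}$ is $C_0\delta^{-1/2}$-Lipschitz. Therefore
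\[
L^{**}(P) \geq \ell(\tilde{g},P) \geq \ell(\tilde{g},Q) - C_0\delta^{1/2} \geq L^{**}(Q) - (C_0+2d)\delta^{1/2}.
\]
Elements of $\psi^{**}(P)$ also satisfy~\eqref{Eq:Bounds}, so the same argument gives $L^{**}(Q) \geq L^{**}(P) - (C_0+2d)\delta^{1/2}$. The stated inequalities follow with $C_1 = 2(C_0+2d)$.

If $d_1(P^n,P) \rightarrow 0$ and $g^n \in \psi^{**}(P^n)$, then $\|g^n-\tilde{g}^n\|_1 \rightarrow 0$ and $\ell(\tilde{g}^n,P) \rightarrow L^{**}(P)$. By Proposition~\ref{Prop:Bounds}(ii), no subsequence of $(g^n)$ can stay bounded away from $\psi^{**}(P)$ in $L^1$.
\end{prooftitle}

\begin{prooftitle}{of Theorem~\ref{Thm:Main}}
Write $f = f^{**}$ and $\eta = \delta^{1/4}$. Throughout, $\delta$ is sufficiently small, and implied constants depend only on $P$ and $W$.

(i) By~\eqref{Eq:Growth} and~\eqref{Eq:Transfer},
\[
\dH(g,f) \leq \KL(g,\tilde{g})^{1/2} + \KL(f,\tilde{g})^{1/2} \leq 2C_1^{1/2}\eta.
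\]

(ii) The change of variables $x \mapsto Wx$ commutes with $\psi^{**}$, replaces $V$ with $VW^{-1}$ and multiplies $\delta$ by at most $\|W\|$. We may therefore assume that $W$ is the identity, so that $w_j = e_j$, the $j$th standard basis vector.

For a density $p$, let $K_p(t) = \log\int e^{t\T x}p(x) \, dx$. By~\eqref{Eq:Bounds}, $K_f$ and $K_g$ are finite and smooth for $\|t\| < 1/C_0$. Their Hessians at zero are covariance matrices of densities, so are invertible. Define
\[
M_g(t) = \nabla^2K_g(t)\{\nabla^2K_g(0)\}^{-1},
\]
and define $M_f(t)$ in the same way. With $u = (V^{-1})\T t$, independence gives $K_g(t) = \sum_j K_{g_j}(u_j)$. Thus $\nabla^2K_g(t) = V^{-1}\diag\bigl(K_{g_j}''(u_j)\bigr)(V^{-1})\T$, and
\begin{equation}
\label{Eq:Eigen}
VM_g(t)V^{-1} = \diag\bigl(K_{g_j}''(u_j)/K_{g_j}''(0)\bigr).
\end{equation}
So the rows of $V$ are left eigenvectors of $M_g(t)$, and each Gaussian factor contributes the eigenvalue one.

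Likewise, $M_f(t)$ is diagonal, with entries $K_{f_j^*}''(t_j)/K_{f_j^*}''(0)$. A moment generating function that is finite near zero determines the distribution. Hence, unless $f_j^*$ is Gaussian, the continuous function $K_{f_j^*}''$ is non-constant on every interval around zero, and takes infinitely many values there. By~\eqref{Eq:OneGaussian} and Lemma~\ref{Lem:FirstOrder}(iii), at most one $f_j^*$ is Gaussian. We can therefore fix $t$, independently of $Q$ and $g$, such that $\|t\| \leq 1/(4C_0)$ and the diagonal entries of $M_f(t)$ are distinct.

The entries of $M_g(t)$ are rational functions of the integrals $\int\phi g$, where $\phi(x) = q(x)$ or $\phi(x) = q(x)e^{t\T x}$ for a monomial $q$ of degree at most two. Their denominators do not vanish at $g=f$. By Cauchy--Schwarz, part~(i) and the envelope in~\eqref{Eq:Bounds},
\[
\biggl|\int\phi(g-f)\biggr| \leq \dH(g,f)\biggl\{2\int\phi^2(g+f)\biggr\}^{1/2} = O(\eta).
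\]
Hence $M_g(t) = M_f(t) + O(\eta)$. By the implicit function theorem, a simple real eigenvalue and its normalised eigenvector are locally smooth functions of a real matrix. So $M_g(t)$ has $d$ distinct real eigenvalues, with left eigenvectors $b_j = e_j + O(\eta)$, which we normalise to have $j$th coordinate one. The rows of $V$ are linearly independent, so~\eqref{Eq:Eigen} forces $v_{\pi(j)} = \epsilon_jb_j$ for some permutation $\pi$ and non-zero $\epsilon_1,\ldots,\epsilon_d$. This proves the bound for the rows. It also proves their uniqueness, as the $b_j$ depend only on $g$. Since the eigenvalues are distinct, at most one $g_j$ is Gaussian.

We turn to the marginals. Let $Z$ and $Y$ have densities $g$ and $f$. Then $|\epsilon_j|g_{\pi(j)}(\epsilon_j\,\cdot)$ is the density of $b_j\T Z$, and its $L^1$ distance from the density of $b_j\T Y$ is at most $\|g-f\|_1 = O(\eta)$. Now $b_j\T Y = Y_j + U$, where $U$ is independent of $Y_j$ and $\mathbb{E}|U| = O(\eta)$. The upper level sets of $f_j^*$ are intervals, so integrating over the levels gives $\|f_j^*(\cdot-a)-f_j^*\|_1 \leq 2|a|\max f_j^*$ for all $a \in \R$. The density $\mathbb{E}f_j^*(\cdot-U)$ of $b_j\T Y$ is therefore within $O(\eta)$ of $f_j^*$ in $L^1$.
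\end{prooftitle}

\begin{prooftitle}{of Corollary~\ref{Cor:Ident}}
We saw in Section~\ref{Sec:Notation} that identifiability of $P$ implies~\eqref{Eq:OneGaussian}. So does identifiability of $f^{**} = \psi^{**}(P)$, by Theorem~\ref{Thm:Proj} and Lemma~\ref{Lem:FirstOrder}(iii). Conversely, under~\eqref{Eq:OneGaussian}, Theorem~\ref{Thm:Main}(ii) with $Q=P$ shows that $f^{**}$ is identifiable and that its unmixing matrix is unique up to permutation and scaling. By Theorem~\ref{Thm:Proj}, every unmixing matrix of $P$ is one of $f^{**}$, so $P$ is identifiable too.
\end{prooftitle}

\end{document}
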